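\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\fomom}{{}^{\omega}\omega}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\UU}{\mathcal{U}}
\newtheorem{theor}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Ultrapowers of the Integers without Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A short proof is given of the theorem of Shelah and Stepr\={a}ns that,
consistently, all ultrapowers of the integers have cofinality $\omega_2$
while each unbounded subset of $\fomom$ contains an unbounded set of size
$\aleph_1$. The theory of the oracle chain condition is replaced by one
density argument for Cohen forcing.
\end{abstract}
\maketitle

\section{Introduction}

In \cite[Theorem~3.1]{SS} Shelah and Stepr\={a}ns answered questions of
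Nyikos by constructing a model in which every ultrapower of the integers has
cofinality $\omega_2$, although unboundedness in $\fomom$ is always
witnessed by $\aleph_1$ functions. The aim here is to prove their theorem
using only the elementary theory of finite support iterations.

For $f,g\in\fomom$, the relation $f\le g$ means that $f(n)\le g(n)$ for all
$n$, while $\le^*$ and $<^*$ allow finitely many exceptions. A set is
\emph{unbounded} if it has no $\le^*$-upper bound. A \emph{chain} is a set of
nondecreasing functions well ordered by $<^*$. Ultrafilters are nonprincipal
ultrafilters on $\omega$, and $\fomom/\UU$ is the ultrapower of $(\omega,<)$
by $\UU$. The characteristic function of $A\subseteq\omega$ is $\chi_A$.
Stronger forcing conditions are smaller, and all the models considered have
the same $\omega_1$. The axiom of Nyikos which the theorem refutes is, in the
numbering of \cite{SS}:
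\begin{itemize}
\item \textbf{Axiom 6.5} \ $\cof(\mathcal C)=\cof(\fomom/\UU)$ for some
maximal chain $\mathcal C$ and some ultrafilter $\UU$.
\end{itemize}

The proof in \cite{SS} guesses each unbounded set in advance and protects it
with an oracle. It relies on $\lozenge^*_{\omega_1}$ and on the theorems of
\cite[Chapter~IV]{Sh} on omitting types, on iterating, and on combining
oracles. The later treatment of Mildenberger, Shelah and Tsaban \cite{MST},
which also controls other cardinal invariants, quotes the same theorems.
Another route goes through the Miller model, where $\mathfrak g=\aleph_2$
\cite{Bl} and hence all ultrapowers have cofinality $\omega_2$ \cite{BM}. The
work then lies in the preservation theorems for countable support iterations
of proper forcing \cite[Chapter~6]{BJ}. None of these results will be used.

The forcing below is not new. The restricted Hechler order comes from
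\cite{SS}, as does the idea of using whichever of a Cohen set and its
complement is in the ultrafilter (see Theorem~3.3 there). The closest
precedent is \cite[Definition~5.2 and Lemma~5.5]{MST}, where the Cohen sets
are taken from a cofinal sequence of earlier stages in order to verify an
oracle chain condition. The density argument in Lemma~\ref{main} is adapted
from these papers. The contribution of this note is the observation that the
intermediate models can do all the work of the oracles. Each real added at a
Hechler stage lies in an extension of an \emph{earlier} model by a
\emph{countable} partial order. Preservation then follows by a direct
induction, and no unbounded set has to be guessed or protected.

Two textbook facts are assumed.

First, $L$ satisfies GCH and $\lozenge(E)$ for every stationary
$E\subseteq\omega_2$ \cite{Je}. Since $|H(\omega_2)|=\aleph_2$ in $L$, this
gives functions $I_\alpha:\alpha\to H(\omega_2)$, for $\alpha\in E$, such
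that every $I:\omega_2\to H(\omega_2)$ satisfies
$I\restriction\alpha=I_\alpha$ for stationarily many $\alpha\in E$.

Second, let $\langle\PP_\alpha:\alpha\le\omega_2\rangle$ be a finite support
iteration of ccc partial orders over a model $V$ of GCH, the underlying set
of each iterand being a ground model member of $H(\omega_2)$. Conditions may
be taken to be finite partial functions with values in these sets, so that
$\PP_\alpha\subseteq H(\omega_2)$ and unions are taken at limits. For a
generic $G\subseteq\PP_{\omega_2}$ write $G_\alpha=G\cap\PP_\alpha$ and
$V_\alpha=V[G_\alpha]$. Then (see \cite[Chapter~VIII]{Ku}):
\begin{itemize}
\item[(F1)] Each $\PP_\alpha$ is ccc. For $\alpha<\omega_2$ there are at most
$\aleph_1$ nice $\PP_\alpha$-names for reals, so CH holds in $V_\alpha$, and
$2^{\aleph_0}\le\aleph_2$ holds in $V_{\omega_2}$.
\item[(F2)] If $\cof(\alpha)>\omega$ then each real of $V_\alpha$, and hence
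each hereditarily countable set of $V_\alpha$, belongs to $V_\beta$ for some
$\beta<\alpha$.
\end{itemize}

\section{Strongly Unbounded Sequences}

The property to be preserved is a familiar strengthening of unboundedness.

\begin{defin}
Given a sequence $\bar x=\langle x_i:i<\omega_1\rangle$ in $\fomom$, let
$B(g)=\{i:x_i\le g\}$. The sequence is \emph{strongly unbounded} in a model
$W$ if $\bar x\in W$ and $B(g)$ is countable for every $g\in\fomom\cap W$.
\end{defin}

The range of such a sequence is unbounded in $W$. Indeed, if $g$ were a
$\le^*$-bound, then $\omega_1$ would be covered by the sets $B(g')$, where
$g'$ runs over the countably many finite modifications of $g$. The next lemma
is folklore.

\begin{lemma}\label{folk}
\begin{enumerate}
\item[(a)] If $\bar x$ is strongly unbounded in $W$, then it remains so after
forcing over $W$ with a countable partial order.
\item[(b)] In an iteration as above, if $\alpha$ is a limit ordinal,
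$\delta<\alpha$, and $\bar x$ is strongly unbounded in $V_\beta$ whenever
$\delta\le\beta<\alpha$, then it is strongly unbounded in $V_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\bar x$ is strongly unbounded in $W$, that $Y\in W$, and that
$Y\subseteq B(g)$ for some $g$ in an extension of $W$. Then
$g'(n)=\sup\{x_i(n):i\in Y\}$ defines a member of $\fomom\cap W$ with
$Y\subseteq B(g')$, so $Y$ is countable. It therefore suffices to write each
new $B(g)$ as a countable union of sets lying in models where $\bar x$ is
known to be strongly unbounded.

For (a), $B(g)$ is the union of the sets $\{i:p\Vdash x_i\le\dot g\}\in W$,
with $p$ ranging over the generic filter.

For (b), the case $\cof(\alpha)>\omega$ follows from (F2). Otherwise let
$\delta\le\alpha_0<\alpha_1<\cdots$ converge to $\alpha$. Since
$G_\alpha=\bigcup_nG_{\alpha_n}$, the set $B(g)$ is the union of the sets
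\[
\{i:(\exists p\in G_{\alpha_n})\ p\Vdash_{\PP_\alpha}\dot x_i\le\dot g\}
\in V_{\alpha_n}.\qedhere
\]
\end{proof}

\section{Hechler Forcing and Intermediate Models}

\begin{defin}
Given $\xi\le\omega_1$ and a sequence $\langle h_\eta:\eta<\xi\rangle$ in
$\fomom$, let $\DD_\xi$ be the set ${}^{<\omega}\omega\times[\xi]^{<\omega}$,
ordered by $(t,F')\le(s,F)$ if and only if
\begin{itemize}
\item $s\subseteq t$ and $F\subseteq F'$;
\item $t(n)\ge h_\eta(n)$ whenever $\eta\in F$ and $|s|\le n<|t|$.
\end{itemize}
\end{defin}

Conditions with the same first coordinate are compatible, so $\DD_\xi$ is
ccc, and it is countable if $\xi<\omega_1$. The union of the first
coordinates in a generic filter is a function $g$ with $h_\eta\le^*g$ for all
$\eta<\xi$. Initial segments of the sequence give suborders.

\begin{lemma}\label{main}
Let $\langle W_\xi:\xi<\omega_1\rangle$ be an increasing sequence of inner
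models of $W$ whose union contains all hereditarily countable sets of $W$.
Let $\langle h_\xi:\xi<\omega_1\rangle\in W$ be such that, for each $\xi$,
\begin{itemize}
\item $\langle h_\eta:\eta<\xi\rangle\in W_\xi$;
\item $h_\xi=f_\xi\cdot\chi_{A_\xi}$, where $f_\xi\in\fomom\cap W_\xi$ and
$A_\xi\subseteq\omega$ is Cohen generic over $W_\xi$.
\end{itemize}
If $K\subseteq\DD_{\omega_1}$ is generic over $W$, then each $K\cap\DD_\xi$
is $\DD_\xi$-generic over $W_\xi$, and each $g\in\fomom\cap W[K]$ belongs to
$W_\xi[K\cap\DD_\xi]$ for all sufficiently large $\xi<\omega_1$.
\end{lemma}

\begin{proof}
Fix $\xi<\omega_1$ and a dense set $D\subseteq\DD_\xi$ in $W_\xi$. For
$\xi\le\zeta\le\omega_1$ let $D_\zeta$ be the set of conditions in
$\DD_\zeta$ which extend a member of $D$. It will be shown by induction that
$D_\zeta$ is dense in $\DD_\zeta$. This is clear for $\zeta=\xi$ and at
limits.

Assume that $D_\zeta$ is dense in $\DD_\zeta$, and consider a condition
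$(s,F\cup\{\zeta\})$ with $F\subseteq\zeta$. Both $D_\zeta$ and $f_\zeta$
belong to $W_\zeta$. Hence so does the set $Z$ of those
$\sigma\in{}^{<\omega}2$ for which some $(t,F')\in D_\zeta$ satisfies
\[
(t,F')\le(s,F),\qquad |t|=|\sigma|,\qquad
t(n)\ge f_\zeta(n)\,\sigma(n)\ \text{ for } |s|\le n<|t|.
\]
The set $Z$ is dense in Cohen forcing. To see this, let
$\tau\in{}^{<\omega}2$. Extend $s$ to some $s'$ of length at least $|\tau|$,
making each new value $s'(n)$ at least $f_\zeta(n)$ and at least $h_\eta(n)$
for all $\eta\in F$. Choose $(t,F')\in D_\zeta$ below $(s',F)$, and pad
$\tau$ with zeros to length $|t|$. The result is in $Z$.

By genericity, an initial segment of $\chi_{A_\zeta}$ is in $Z$. If $(t,F')$
witnesses this, then $t(n)\ge h_\zeta(n)$ for $|s|\le n<|t|$. So
$(t,F'\cup\{\zeta\})$ is a member of $D_{\zeta+1}$ below
$(s,F\cup\{\zeta\})$, and the induction is complete.

It follows that $K$ meets $D_{\omega_1}$, and therefore meets $D$. Also,
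$K\cap\DD_\xi$ is a filter: if $(t,F)\in K$ extends two members of $\DD_\xi$,
then so does $(t,F\cap\xi)\in K$. This proves the first assertion.

For the second, the ccc provides a countable set
$R\subseteq\omega\times\omega\times\DD_{\omega_1}$ in $W$ such that
$g=\{(n,m):(\exists p\in K)\ (n,m,p)\in R\}$. Since $R$ is hereditarily
countable, for all large $\xi$ it belongs to $W_\xi$ and mentions only
conditions in $\DD_\xi$. For such $\xi$, the function $g$ is computed from
$R$ and $K\cap\DD_\xi$.
\end{proof}

\begin{theor}[Shelah and Stepr\={a}ns]\label{thm}
If ZFC is consistent, then so is ZFC together with both of the following:
\begin{enumerate}
\item $\cof(\fomom/\UU)=\omega_2$ for all ultrafilters $\UU$;
\item each unbounded $X\subseteq\fomom$ contains an unbounded set of
cardinality $\aleph_1$.
\end{enumerate}
\end{theor}

\begin{proof}
The ordinals of cofinality $\omega_1$ below $\omega_2$ will be split into two
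stationary sets. Ultrafilters are guessed on one of them, and unbounded sets
are reflected to the other. So assume $V=L$, let
$\{\alpha<\omega_2:\cof(\alpha)=\omega_1\}$ be the disjoint union of
stationary sets $E$ and $E'$, and let $\langle I_\alpha:\alpha\in E\rangle$
be a $\lozenge(E)$ sequence as in the introduction.

\medskip\noindent\emph{The iteration.}
Iterate with finite support for $\omega_2$ stages. At a stage
$\beta\notin E$, force with ${}^{<\omega}2$ to add a Cohen set
$C_\beta\subseteq\omega$.

At a stage $\alpha\in E$, work in $V_\alpha$ and enumerate $\fomom$ as
$\{f_\xi:\xi<\omega_1\}$. Define $\beta_\xi$, $A_\xi$ and $h_\xi$ by
recursion on $\xi<\omega_1$. Using (F2), choose
$\beta_\xi\in\alpha\setminus E$ above all previous $\beta_\eta$ and so large
that $V_{\beta_\xi}$ contains $f_\xi$ and $\langle h_\eta:\eta<\xi\rangle$.
Put
\[
A_\xi=\begin{cases}
C_{\beta_\xi}&\text{if } G_\alpha\cap I_\alpha(\beta_\xi)\ne\emptyset,\\
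\omega\setminus C_{\beta_\xi}&\text{otherwise,}
\end{cases}
\qquad\qquad h_\xi=f_\xi\cdot\chi_{A_\xi}.
\]
The iterand at stage $\alpha$ is the resulting $\DD_{\omega_1}$.

Every member of $\fomom\cap V_\alpha$ lies in some $V_{\beta_\xi}$, and new
reals are added cofinally often below $\alpha$, so the $\beta_\xi$ are
cofinal in $\alpha$. Both $C_{\beta_\xi}$ and its complement are Cohen
generic over $V_{\beta_\xi}$. Hence, whatever $I_\alpha$ may be,
Lemma~\ref{main} applies with $W=V_\alpha$ and $W_\xi=V_{\beta_\xi}$.

\medskip\noindent\emph{Proof of (1).}
In $V_{\omega_2}$ let $\UU$ be an ultrafilter, with name $\dot\UU$, and let
$\mathcal F\subseteq\fomom$ have size at most $\aleph_1$. In $V$, for
$\beta\notin E$, let $I(\beta)$ be maximal among the antichains of conditions
forcing $\dot C_\beta\in\dot\UU$. For $\beta\in E$ let $I(\beta)=\emptyset$.
Each $I(\beta)$ is countable, and for $\beta\notin E$,
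\[
C_\beta\in\UU\quad\text{if and only if}\quad G\cap I(\beta)\ne\emptyset.
\]
For a club of $\alpha$, all $I(\beta)$ with $\beta<\alpha$ are subsets of
$\PP_\alpha$. Choose $\alpha\in E$ in this club, with
$I_\alpha=I\restriction\alpha$, and so large that
$\mathcal F\subseteq V_\alpha$. Then every $A_\xi$ chosen at stage $\alpha$
belongs to $\UU$. The function $g$ added at that stage satisfies
$g(n)\ge f_\xi(n)$ for all but finitely many $n\in A_\xi$, so $g+1$ lies
strictly above every member of $\mathcal F$ modulo $\UU$. Thus
$\omega_1<\cof(\fomom/\UU)\le2^{\aleph_0}\le\aleph_2$.

\medskip\noindent\emph{Preservation.}
Suppose that $\delta\in E'$ and that $\bar x$ is strongly unbounded in
$V_\delta$. It will be shown by induction that $\bar x$ is strongly unbounded
in $V_\alpha$ whenever $\delta\le\alpha\le\omega_2$. Lemma~\ref{folk} deals
with limits, and with the step from $\alpha$ to $\alpha+1$ when
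$\alpha\notin E$.

If $\alpha\in E$ then $\alpha>\delta$, because $\delta\notin E$. So
$\delta\le\beta_\xi<\alpha$ for all large $\xi$. By Lemma~\ref{main}, any
$g\in\fomom\cap V_{\alpha+1}$ lies in an extension of one of these
$V_{\beta_\xi}$ by a countable partial order. The induction hypothesis and
Lemma~\ref{folk}(a) show that $B(g)$ is countable.

\medskip\noindent\emph{Proof of (2).}
Let $X\in V_{\omega_2}$ be unbounded, and let $\dot X$ be a name for it which
is forced to be unbounded. In $V$, assign to each nice name $\dot f$ for a
member of $\fomom$ a nice name $\varphi(\dot f)$ such that
\[
\Vdash\ \varphi(\dot f)\in\dot X\ \text{ and }\
\varphi(\dot f)\not\le^*\dot f.
\]
By (F1) there is a club of $\delta$ such that, for all $\beta<\delta$, the
map $\varphi$ sends nice $\PP_\beta$-names to $\PP_\delta$-names. Choose
$\delta\in E'$ in this club, and let $Y\in V_\delta$ be the set of
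interpretations of these $\PP_\delta$-names $\varphi(\dot f)$. Then
$Y\subseteq X$, and $Y$ is unbounded in $V_\delta$ by (F2).

In $V_\delta$ enumerate $\fomom$ as $\{e_j:j<\omega_1\}$. Countable sets are
bounded, so for each $i<\omega_1$ there is $x_i\in Y$ with
$x_i\not\le^*e_j$ for all $j\le i$. Then $B(e_j)\subseteq j$, so $\bar x$ is
strongly unbounded in $V_\delta$, and hence in $V_{\omega_2}$. Its range is
an unbounded subset of $X$, necessarily of cardinality $\aleph_1$.
\end{proof}

\begin{corol}
It is consistent that Axiom~6.5 fails.
\end{corol}

\begin{proof}
A maximal chain is unbounded, and an unbounded subset of a chain is cofinal
in it. So in the model of Theorem~\ref{thm} all maximal chains have
cofinality $\omega_1$, while all ultrapowers have cofinality $\omega_2$.
\end{proof}

The restriction to $\delta\notin E$ in the preservation argument cannot be
dropped. At a stage $\alpha\in E$ the set $\{h_\xi:\xi<\omega_1\}$ is
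unbounded in $V_\alpha$ and bounded in $V_{\alpha+1}$.

\section{Open Questions}

The argument above leaves two questions unanswered.
\begin{enumerate}
\item Is clause (2) of Theorem~\ref{thm} consistent with all ultrapowers
having cofinality at least $\omega_3$? Mildenberger and Shelah \cite{MS} have
shown that these cofinalities can all exceed $\mathfrak b^+$. The proof given
here, however, needs the proper initial segments $\DD_\xi$ to be countable.
\item Does GCH alone, without $\lozenge(E)$, imply that some ccc partial
order forces both clauses of Theorem~\ref{thm}?
\end{enumerate}

\end{document}
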